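\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}

\title[Well-posedness for the periodic Novikov equation]
{A short proof of well-posedness for the periodic Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the periodic Novikov equation is locally well-posed
in $H^s$ for $s>3/2$. This contains T\i\u{g}lay's theorem for $s>5/2$. An
integrating factor turns the Lagrangian form of the equation into an explicit
ordinary differential equation in a Banach algebra, whose right-hand side is
Lipschitz by inspection. Other choices of the algebra give uniqueness, the
$C^1$ persistence criterion and analyticity in space and time. Global existence
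under a sign condition follows.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:nov}
u_t-u_{xxt}+4u^2u_x-3uu_xu_{xx}-u^2u_{xxx}=0
\end{equation}
was found by V.~Novikov \cite{N} in a classification of integrable equations of
Camassa--Holm type. It has a Lax pair, a bi-Hamiltonian structure and peaked
solitons \cite{HW}. In terms of the momentum it reads
\begin{equation}\label{eq:mom}
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx}.
\end{equation}

F.~T\i\u{g}lay \cite{T} proved that the periodic problem for \eqref{eq:nov} is
locally well-posed in $H^s$ for $s>5/2$. Her proof follows D.~G.~Ebin and
J.~Marsden \cite{EM}. The equation is moved to the group of $H^s$
diffeomorphisms, and the derivatives of the resulting vector field are computed
and controlled by commutator estimates. A.~Himonas and C.~Holliman \cite{HH}
reached $s>3/2$ with a Galerkin-type approximation; see also \cite{NZ,WY} for
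the line. The shortest related argument that we know is that of H.~Inci \cite{I}
for the quadratic $b$-equations, which builds on the work of J.~Escher and
B.~Kolev \cite{EK}. It conjugates $1-\partial_x^2$ by the flow and inverts this
family of operators. It relies on the group structure of $H^s$ diffeomorphisms,
on the existence of $H^s$ flows and, for $s<2$, on product and chain rules in
Sobolev spaces of negative order.

In section 2 we prove local well-posedness for all $s>3/2$ without any of these
tools. We also work along the flow $\eta=x+\xi$. The point is that conjugating
$(1\pm\partial_x)^{-1}$ by $\eta$ only multiplies it by functions on the left
and on the right. The Lagrangian vector field is therefore made of products, the
power series $e^{\pm\xi}$ and $1/(1+\xi_x)$, and two fixed linear operators. It
need not be differentiated, and the same few lines show that it is Lipschitz in
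$H^s$, in $C^1$ and in spaces of holomorphic functions. The first case gives
existence and the second gives uniqueness. A change of norm in $H^s$ then gives
the persistence criterion of \cite{T} with no energy estimate, and the global
existence theorem of \cite{T} follows.

The two identities that we use have antecedents. One-sided convolutions of
$(u\pm u_x)^3$ appear in the blow-up analysis of R.~M.~Chen, F.~Guo, Y.~Liu and
C.~Qu \cite{CGLQ}. The conjugation formula \eqref{eq:conj} is an operator form of
the familiar change of variables in the kernel $e^{-|x-y|}$. That change of
variables is used on the line, together with estimates of the resulting
integrals, in \cite{BC,LP} for the Camassa--Holm equation and in \cite{CCL,CP}
for \eqref{eq:nov}; the version of J.~M.~Lee and S.~C.~Preston \cite{LP} is the
closest to ours. Solving a Lagrangian equation of this type in $C^1$ goes back to
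G.~Misio{\l}ek \cite{M}; see also \cite{DKT,HT}. We claim no new theorem. What we
add is the observation that these identities reduce the whole local theory to one
elementary lemma about Banach algebras.

In section 3 we apply that lemma to holomorphic functions on a strip. This proves
the analyticity theorem of \cite{T} by Picard iteration in a single Banach space,
in place of an abstract Cauchy--Kowalevski theorem on a scale of spaces. That
Lagrangian variables allow a fixed radius of analyticity is known for the Euler
equations \cite{CKV}. For global analyticity results covering \eqref{eq:nov} see
\cite{BHP}.

\section{Local well-posedness and global solutions}

Let $\T=\R/\mathbb Z$ and $\Lambda^2=1-\partial_x^2$. On periodic functions the
operators $1\pm\partial_x$ are invertible, with inverses
\begin{equation}\label{eq:K}
K_\pm f(x)=\int_0^\infty e^{-y}f(x\mp y)\,dy,
\end{equation}
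and $\Lambda^{-2}=K_+K_-$. Equation \eqref{eq:nov} says that
\begin{align*}
\Lambda^2(u_t+u^2u_x)&=-\big(3u^2u_x+2u_x^3+3uu_xu_{xx}\big)\\
&=-\partial_x\big(u^3+\tfrac32uu_x^2\big)-\tfrac12u_x^3\\
&=\tfrac14(1-\partial_x)(u-u_x)^3-\tfrac14(1+\partial_x)(u+u_x)^3 .
\end{align*}
The periodic Cauchy problem is thus
\begin{equation}\label{eq:cp}
u_t+u^2u_x=\tfrac14K_+\big[(u-u_x)^3\big]-\tfrac14K_-\big[(u+u_x)^3\big],
\qquad u(0,x)=u_0(x).
\end{equation}
For $u(t)\in H^s$ with $s>5/2$ this is exactly the nonlocal problem of \cite{T}.
It makes sense pointwise as soon as $u$ is of class $C^1$.

Besides the Picard--Lindel\"of theorem, we use two textbook facts about the
spaces $H^\sigma=H^\sigma(\T)$, normed by $\|\Lambda^\sigma f\|_{L^2}$.

\emph{Products.} For $\sigma>1/2$ the space $H^\sigma$ embeds in $C^0(\T)$, and
there is $c=c(\sigma)\ge1$ such that
\begin{equation}\label{eq:prod}
\|fg\|_{H^\sigma}\le
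c\big(\|f\|_\infty\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_\infty\big).
\end{equation}
See \cite[Lemma A.8]{Tao}; the periodic case follows by a partition of unity. For
Theorem \ref{th:lwp} we need only the consequence that $H^\sigma$ is an algebra.

\emph{Interpolation.} A linear operator with norm at most $N$ on $L^2$ and on
$H^\sigma$ has norm at most $N$ on $H^r$ for $0\le r\le\sigma$
\cite[Chapter 4]{Tay}. In particular, multiplication
$H^\sigma\times H^r\to H^r$ is continuous for these $r$ when $\sigma>1/2$.

\begin{theorem}[Local well-posedness]\label{th:lwp}
Let $s>3/2$. For every ball in $H^s$ there is $T>0$ such that, for each $u_0$ in
the ball, problem \eqref{eq:cp} has a solution
\[
u\in C([-T,T],H^s)\cap C^1([-T,T],H^{s-1}).
\]
The map $u_0\mapsto u$ is continuous from the ball into this space. On any time
interval $I$ containing $0$ there is at most one solution, even in the larger
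class $C^1(I\times\T)$.
\end{theorem}

We begin by writing \eqref{eq:cp} along the flow of $u^2$. For $\xi\in C^1(\T)$
we always put
\[
\eta(x)=x+\xi(x),\qquad q=\eta_x=1+\xi_x .
\]
If $h\in C^0(\T)$ and $p=K_\pm h$, the chain rule gives
\[
(1\pm\partial_x)\big(e^{\pm\xi}\,(p\circ\eta)\big)
=e^{\pm\xi}q\,\big((p\pm p_x)\circ\eta\big)=e^{\pm\xi}q\,(h\circ\eta).
\]
Applying $K_\pm$ we obtain
\begin{equation}\label{eq:conj}
(K_\pm h)\circ\eta=e^{\mp\xi}K_\pm\big[e^{\pm\xi}q\,(h\circ\eta)\big].
\end{equation}
This leads to the system
\begin{equation}\label{eq:ode}
\xi_t=\zeta^2,\qquad \zeta_t=F(\xi,\zeta),\qquad \xi(0)=0,\quad\zeta(0)=u_0,
\end{equation}
where
\[
F(\xi,\zeta)=\tfrac14e^{-\xi}K_+\big[e^{\xi}q\,(\zeta-\zeta_x/q)^3\big]
-\tfrac14e^{\xi}K_-\big[e^{-\xi}q\,(\zeta+\zeta_x/q)^3\big].
\]
Indeed, suppose that $\xi,\zeta\in C^1(I\times\T)$ satisfy $\xi_t=\zeta^2$,
$\xi(0)=0$ and $q>0$. By the inverse function theorem,
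$u(t)=\zeta(t)\circ\eta(t)^{-1}$ is of class $C^1$ in $(t,x)$. Differentiating
$\zeta=u\circ\eta$ gives $u_x\circ\eta=\zeta_x/q$ and
$(u_t+u^2u_x)\circ\eta=\zeta_t$. Hence, by \eqref{eq:conj},
\begin{equation}\label{eq:equiv}
u\ \text{solves \eqref{eq:cp}}\quad\Longleftrightarrow\quad
(\xi,\zeta)\ \text{solves \eqref{eq:ode} pointwise}.
\end{equation}

Let $A$ be a real or complex Banach algebra of continuous functions on $\T$ that
contains the constants and is preserved by $K_\pm$. We call $A$ \emph{admissible}
if
\[
\|f\|_\infty\le\|f\|_A,\qquad \|fg\|_A\le\|f\|_A\|g\|_A,\qquad
\|K_\pm f\|_A\le\|f\|_A .
\]
Then $A^1=\{f\in C^1(\T):f,f_x\in A\}$ is a Banach algebra with the norm
$\|f\|_A+\|f_x\|_A$. By \eqref{eq:K} the operators $K_\pm$ are averages of
translations. So $A=C^0(\T)$ is admissible, with $A^1=C^1(\T)$. For $s>3/2$ the
space $A=H^{s-1}$, with a large multiple of its usual norm, is also admissible,
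and $A^1=H^s$.

\begin{lemma}\label{lem:ode}
Let $A$ be admissible and $R\ge\|1\|_A$. The map
$V(\xi,\zeta)=(\zeta^2,F(\xi,\zeta))$ is bounded and Lipschitz from
\[
B=\big\{(\xi,\zeta):\|\xi\|_{A^1}\le\tfrac12,\ \|\zeta\|_{A^1}\le R+1\big\}
\]
to $A^1\times A^1$, with constants depending only on $R$. Consequently there is
$T(R)>0$ such that, for $\|u_0\|_{A^1}\le R$ and any interval
$0\in I\subset[-T(R),T(R)]$, system \eqref{eq:ode} has exactly one solution in
$C^1(I,A^1\times A^1)$ with values in $B$. This solution is continuous in
$(t,u_0)$.
\end{lemma}

\begin{proof}
In a Banach algebra $\|a^n-b^n\|\le n2^{1-n}\|a-b\|$ whenever
$\|a\|,\|b\|\le\frac12$. Hence the series
\[
e^{\pm\xi}=\sum_{n\ge0}\frac{(\pm\xi)^n}{n!},\qquad
\frac1q=\sum_{n\ge0}(-\xi_x)^n
\]
define bounded Lipschitz maps from $B$ to $A^1$ and to $A$ respectively. Since
$\partial_xK_\pm f=\pm(f-K_\pm f)$, the operators $K_\pm$ map $A$ to $A^1$ with
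norm at most $3$. Sums and products of bounded Lipschitz maps into a Banach
algebra are bounded and Lipschitz, which proves the claim about $V$. The rest is
the Picard--Lindel\"of theorem, as $B$ contains the ball of radius $\frac12$
about $(0,u_0)$.
\end{proof}

To return from $\zeta$ to $u$ we need the continuity of one change of variables.
This is well known \cite{IKT}, but the case we need has a short direct proof.

\begin{lemma}\label{lem:comp}
Let $s>3/2$, give $A=H^{s-1}$ an admissible norm equivalent to the usual one, and
let $U=\{\xi:\|\xi\|_{A^1}\le\frac12\}$. For $0\le r\le s$ the map
$(\xi,f)\mapsto f\circ\eta^{-1}$ is continuous from $U\times H^r$ to $H^r$.
\end{lemma}

\begin{proof}
On $U$ we have $\frac12\le q\le\frac32$, and for $f\in H^1$
\begin{equation}\label{eq:chain}
\partial_x(f\circ\eta^{-1})=(f_x/q)\circ\eta^{-1}.
\end{equation}
Let first $r\le1$. By a change of variables, $f\mapsto f\circ\eta^{-1}$ has norm
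at most $\sqrt2$ on $L^2$ and on $H^1$, hence on $H^r$. By density it is
therefore enough to prove continuity in $\xi$ for a fixed smooth $f$. If
$\xi_n\to\xi$ in $U$, then $1/q_n\to1/q$ uniformly and
$\|\eta_n^{-1}-\eta^{-1}\|_\infty\le2\|\xi_n-\xi\|_\infty\to0$. By
\eqref{eq:chain}, $f\circ\eta_n^{-1}\to f\circ\eta^{-1}$ in $C^1$, and so in
$H^r$.

For $1<r\le s$ the map $(\xi,f)\mapsto f_x/q$ is continuous from $U\times H^r$ to
$H^{r-1}$, because $\xi\mapsto1/q$ is continuous into $H^{s-1}$. By
\eqref{eq:chain}, the statement for $r-1$ implies the statement for $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lwp}]
\emph{Existence and continuous dependence.} Apply Lemma \ref{lem:ode} with
$A=H^{s-1}$ and with $R$ large enough for the given ball, and let $T=T(R)$. By
\eqref{eq:equiv}, $u=\zeta\circ\eta^{-1}$ solves \eqref{eq:cp}. By Lemma
\ref{lem:comp}, $u(t)\in H^s$ is continuous in $(t,u_0)$. Equation \eqref{eq:cp}
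then shows that $u_t(t)\in H^{s-1}$ is continuous in $(t,u_0)$, and integrating
in $t$ gives $u\in C^1([-T,T],H^{s-1})$. Since $[-T,T]$ is compact, the
continuity in $u_0$ is uniform in $t$.

\emph{Uniqueness.} Let $u\in C^1(I\times\T)$ solve \eqref{eq:cp}. Let $\eta=x+\xi$
be the flow of the $C^1$ vector field $u^2$, so that $\eta_t=u^2\circ\eta$ and
$\eta(0,x)=x$, and put $\zeta=u\circ\eta$. Then $\xi,\zeta\in C^1(I\times\T)$ and
$q>0$, so $(\xi,\zeta)$ solves \eqref{eq:ode} pointwise by \eqref{eq:equiv}. Take
$A=C^0(\T)$ and $R=\|u_0\|_{C^1}+1$ in Lemma \ref{lem:ode}. The curve
$(\xi,\zeta)$ is continuous in $A^1\times A^1$, so it stays in $B$ for small
$|t|$. Integrating in $t$ shows that it solves \eqref{eq:ode} in
$A^1\times A^1$ there. By the lemma, $u_0$ determines $(\xi,\zeta)$, and hence
$u$, for small $|t|$. The same argument applies at any initial time. The set of
times at which two solutions agree is thus open and closed in $I$.
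\end{proof}

The time $T(R)$ in Lemma \ref{lem:ode} does not depend on the algebra. We use
this to show that only the norm $\|u\|_{C^1}=\|u\|_\infty+\|u_x\|_\infty$ can
obstruct the continuation of a solution.

\begin{proposition}[Persistence]\label{prop:pers}
Let $s>3/2$ and $M>0$. There is $T>0$, depending only on $s$ and $M$, such that
the $H^s$ solution exists on $[-T,T]$ whenever $u_0\in H^s$ and
$\|u_0\|_{C^1}\le M$. In particular, an $H^s$ solution whose $C^1$ norm is
bounded on its maximal interval of existence is defined for all $t\in\R$.
\end{proposition}

\begin{proof}
Let $c=c(s-1)$ be the constant in \eqref{eq:prod}. By that inequality, for every
$0<\varepsilon\le1$ the equivalent norm
\[
\|f\|_A=c\|f\|_\infty+\varepsilon\|f\|_{H^{s-1}}
\]
on $A=H^{s-1}$ is admissible, and $\|1\|_A\le c+1$. Given $u_0$, choose
$\varepsilon$ so small that $\|u_0\|_{A^1}\le cM+1$. The existence proof above,
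with this norm, gives an $H^s$ solution for $|t|\le T(cM+c+1)$. The last
assertion follows by restarting the solution in steps of this fixed length.
\end{proof}

A momentum of one sign provides the required bound. The argument is the usual one
\cite{T,WY}; the theorem is stated in \cite{T} for $s\ge3$.

\begin{theorem}[Global existence]\label{th:gwp}
Let $s>3/2$ and $u_0\in H^s$. If the distribution $\Lambda^2u_0$ is nonnegative,
or nonpositive, then \eqref{eq:cp} has a unique solution
$u\in C(\R,H^s)\cap C^1(\R,H^{s-1})$.
\end{theorem}

\begin{proof}
By the symmetry $u\mapsto-u$ we may assume that $\Lambda^2u_0\ge0$. It suffices
to show that
\begin{equation}\label{eq:inv}
m(t)=\Lambda^2u(t)\ge0\qquad\text{and}\qquad\|u(t)\|_{H^1}=\|u_0\|_{H^1}
\end{equation}
on the maximal interval of existence. For then $u\pm u_x=K_\mp m\ge0$, so that
$\|u\|_{C^1}\le2\|u\|_\infty\le C\|u_0\|_{H^1}$, and Proposition \ref{prop:pers}
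applies.

If $s\ge4$, then $m$ is a $C^1$ solution of \eqref{eq:mom}. Along the flow of
$u^2$ it satisfies the linear equation
$\partial_t(m\circ\eta)=-3\big((uu_x)\circ\eta\big)(m\circ\eta)$, so it stays
nonnegative. Moreover
\[
\frac{d}{dt}\|u\|_{H^1}^2=2\int_\T um_t\,dx=-2\int_\T(u^3m)_x\,dx=0 .
\]
This proves \eqref{eq:inv}, and the theorem, for $s\ge4$.

If $s<4$, mollify $u_0$ with nonnegative kernels. The corresponding solutions are
global and satisfy \eqref{eq:inv}. By Theorem \ref{th:lwp} they converge to $u$
in $H^s$ for $t$ near $0$, so $u$ satisfies \eqref{eq:inv} there. We can restart
this argument at any time at which \eqref{eq:inv} holds. The set of such times is
therefore open, and it is closed by continuity.
\end{proof}

\section{Analytic solutions}

For analytic data we apply Lemma \ref{lem:ode} once more.

\begin{theorem}\label{th:an}
Let $u_0$ be real analytic on $\T$. Then for some $T>0$ problem \eqref{eq:cp} has
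a unique solution that is real analytic in $(t,x)$ on $(-T,T)\times\T$. The
solution remains analytic for as long as it exists in $H^s$, $s>3/2$.
\end{theorem}

\begin{proof}
Let $A$ be the algebra of bounded holomorphic $1$-periodic functions on the strip
$|\operatorname{Im}x|<\delta$, with the supremum norm over the strip. We identify
these functions with their restrictions to $\T$. By \eqref{eq:K}, $A$ is
admissible. For small $\delta$ we have $u_0\in A^1$ and
$\|u_0\|_{A^1}\le R$, where $R=\|u_0\|_{C^1}+1$. Put $T=T(R)$.

The map $V$ is built from bounded linear operators, products and uniformly
convergent power series. It therefore sends holomorphic $B$-valued functions of
$t$ to holomorphic functions. By the same bounds as for real $t$, the Picard
iterates
\[
Z_0=(0,u_0),\qquad Z_{n+1}(t)=Z_0+\int_0^tV(Z_n(\tau))\,d\tau,
\]
integrated along segments, stay in $B$ and converge uniformly on the complex disc
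$|t|<T$. Their limit $(\xi,\zeta)$ solves \eqref{eq:ode} and is holomorphic in
$(t,x)$. Like each iterate, it is real for real $t$ and $x$. Since $q\ge\frac12$
there, the map $(t,x)\mapsto(t,\eta(t,x))$ has a real analytic inverse. Hence
$u=\zeta\circ\eta^{-1}$ is real analytic. It solves \eqref{eq:cp} by
\eqref{eq:equiv}, and it is unique by Theorem \ref{th:lwp}.

Finally, $T$ depends only on a bound for $\|u_0\|_{C^1}$. An $H^s$ solution is
bounded in $C^1$ on every compact interval of existence, so finitely many steps
of this kind cover that interval.
\end{proof}

\end{document}
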